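\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\renewcommand{\L}{\mathbb L}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}
\setcounter{tocdepth}{1}

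\title{Quadratic Euler characteristics of $K$-equivalent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $K$-equivalent smooth projective varieties, for instance birational Calabi--Yau varieties, have the same Euler characteristic in the Grothendieck--Witt ring of a field of characteristic zero, provided the cohomology supported on the flopping locus has no real multiplication of a certain kind, wildly ramified at $2$. There is no condition on the constants or the cohomological dimension of the field. The hypothesis is automatic for fourfolds. Without it, we show that the difference is killed by $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two smooth projective varieties $X,X'$ over a field $k$ of characteristic zero are \emph{$K$-equivalent} if there is a smooth projective $Y$ with birational morphisms $\pi:Y\to X$ and $\pi':Y\to X'$ such that $K_{Y/X}=K_{Y/X'}$. Birational Calabi--Yau varieties are the basic example. By the theorems of Batyrev \cite{Ba} and Kontsevich (see \cite{DL}), $X$ and $X'$ have the same Betti and Hodge numbers.

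Motivic homotopy theory refines the Euler characteristic to a class $\chi(X)$ in the Grothendieck--Witt ring $\GW(k)$. Up to hyperbolic forms, this is the cup product form on the middle de Rham cohomology \cite{LR}. The arithmetic version of the Batyrev--Kontsevich theorem would be the identity
\begin{equation}\label{eq:problem}
\chi(X)=\chi(X')\quad\text{in }\GW(k).
\end{equation}
This problem arises in the work of Pajwani and P\'al \cite{PP} on counting rational curves on K3 surfaces. For birational Calabi--Yau varieties they show that the two sides have the same rank, signatures and discriminant. This leaves a possible torsion class in $I^2(k)$. Motivic integration does not apply directly: $\chi$ sends the class of the affine line to the unit $\qf{-1}$, so it is not continuous for the filtration by dimension.

We prove \eqref{eq:problem} under a condition on the varieties, with no arithmetic restriction on $k$. One may assume that $k\subset\C$ and that the dimension $n=2m$ is even. Let $U\subset X$ be the largest open subset on which $X\dashrightarrow X'$ is an open immersion, and let
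\[
S=\ker\bigl(H^n(X)(m)\to H^n(U)(m)\bigr)
\]
be the motive of classes supported on the flopping locus. We show (Theorem~\ref{thm:main}) that \eqref{eq:problem} holds if $S$ has no \emph{exceptional} simple factor. An exceptional motive is not an Artin motive, and the centre of its endomorphism algebra is a totally real field with a particular kind of wild ramification at $2$ (Definition~\ref{def:exceptional}). Factors whose centre is $\Q$, a CM field, or any field at most tamely ramified at $2$ are therefore allowed. In particular, \eqref{eq:problem} holds for all $K$-equivalent fourfolds over every field of characteristic zero. In every dimension we obtain
\[
2\chi(X)=2\chi(X')
\]
with no hypothesis. We do not prove \eqref{eq:problem} when $S$ has exceptional factors, so the problem is not settled in full. Remark~\ref{rem:limit} shows where the argument stops.

The proof has three steps.
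\begin{enumerate}
\item For each prime $\ell\equiv\pm3\pmod 8$, we recover $\chi(X)$ from the Galois module $H^*(X_{\bar k},\F_\ell)$ and its Poincar\'e pairing.
\item Motivic integration gives an isomorphism between the motives of $X$ and $X'$ that respects the $2$-adic lattices. It need not respect the pairings. The discrepancy has determinants $d_i$ in certain number fields, and these are units at $2$.
\item We choose $\ell$ so that its Frobenius element is a suitable element of the wild inertia group at $2$. Then $2$ is a non-square modulo $\ell$, while all the $d_i$ are squares. For this prime the two pairings are isometric.
\end{enumerate}
The $2$-adic lattices are essential, since the rational motive does not determine $\chi$ (Example~\ref{ex:klein}).

Step (1) has its origins in the formulas of Serre \cite{Se} and Fr\"ohlich \cite{Fr} for twisted quadratic forms, and in T.~Saito's theorem on the de Rham discriminant \cite{S1} and his conjecture on the second Stiefel--Whitney class \cite{S2}. The family of double covers that we use realizes Katz's middle convolution \cite{Ka}, and the comparison of its singular fibres follows the pattern of Laumon's stationary phase \cite{La}. Step (2) combines an argument of G\"ottsche \cite{Go} with the use of integral lattices, as in Efimov \cite{Ef}. For another comparison involving $\chi$ that is sensitive to the constants of $k$, see P\'al \cite{Pa}.

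We collect the results that we need in \S\ref{sec:background}. In \S\ref{sec:phi} we attach a Witt class to an orthogonal Galois module, and in \S\ref{sec:comparison} we carry out step (1). Step (3) is in \S\ref{sec:prime}. Step (2) and the main theorem are in \S\ref{sec:K}, and \S\ref{sec:examples} contains examples.

\section{Background on quadratic forms and motives}\label{sec:background}

Base fields have characteristic zero, and $G_K$ is the absolute Galois group of $K$. Smooth projective varieties are equidimensional but need not be connected.

\subsection{Witt rings}
We use the following facts about the Witt ring $W(K)$; see \cite{Sc}.

If $E/K$ has odd degree, then $W(K)\to W(E)$ is injective (Springer), and there is a non-zero $K$-linear map $\theta:E\to K$ whose transfer satisfies $\theta_*\qf1=\qf1$ (Scharlau).

We have $W(\kappa((u)))=W(\kappa)\oplus\qf uW(\kappa)$. Classes in the first summand are called \emph{unramified}. A class in $W(k(s))$ that is unramified in the completion at each closed point of $\A^1_k$ comes from $W(k)$ (Milnor).

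\begin{lemma}\label{lem:finite}
Let $p$ be an odd prime, let $B$ be a finite semisimple $\F_p$-algebra with involution $*$, and let $u=u^*\in B^\times$. Then $u=v^*v$ for some $v\in B^\times$ if and only if $u$ has square determinant in each $*$-stable simple factor of orthogonal type. If $B$ is instead a finite $\Z_p$-algebra with involution, then $u=v^*v$ is solvable as soon as it is solvable modulo $p$.
\end{lemma}

\begin{proof}
For two factors exchanged by $*$ there is nothing to prove. For a stable factor, the first assertion is the classification of non-degenerate hermitian, alternating and symmetric forms over a finite field. For the second assertion we may assume $u\equiv1\pmod p$, and the binomial series gives a self-adjoint square root.
\end{proof}

\subsection{Euler characteristics}
For $X$ smooth and projective of even dimension $n$, let $q(X)\in W(k)$ be the class of the cup product form on $H^n_{dR}(X/k)$. For $n$ odd put $q(X)=0$. The class $\chi(X)$ is the unique element of $\GW(k)$ with Witt class $q(X)$ and rank the topological Euler characteristic \cite{LR}, \cite[\S2]{PP}. If $\tilde X$ is the blow-up of $X$ along a smooth $Z$ of codimension two, then
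\begin{equation}\label{eq:blowup}
q(\tilde X)=q(X)-q(Z).
\end{equation}

A \emph{Lefschetz fibration} will mean a morphism $f:X\to\P^1_k$, with $X$ smooth and projective of dimension $n\ge1$, whose geometric critical points are non-degenerate and have distinct images, all in $\A^1$. Every smooth projective variety of positive dimension acquires one after blowing up the axis of a general pencil.

Suppose $n$ is even. For a critical closed point $c$, let $\Delta_c\in k(c)^\times$ be the determinant of the Hessian of $f$, well defined up to squares. Levine's Riemann--Hurwitz formula \cite{Le} gives
\begin{equation}\label{eq:RH}
q(X)=\sum_c\Tr_{k(c)/k}\qf{\Delta_c}\quad\text{in }W(k).
\end{equation}

\subsection{Motives}
For $k\subset\C$, \emph{motive} means motive over $k$ for absolute Hodge cycles \cite[\S6]{DM}. These form a semisimple $\Q$-linear abelian category with finite-dimensional Hom groups. A motive $M$ has a Betti realization $M_B$, and morphisms commute with the action of $G_k$ on $M_B\otimes\Q_\ell$. Pull-backs, Gysin maps and Poincar\'e pairings are morphisms of motives.

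Every motive of weight zero has a polarization, and so is self-dual. If such a motive $N$ is simple, the centre of $\End(N)$ is a totally real or CM field. Any non-degenerate symmetric pairing on a power of $N$ induces complex conjugation on this field. Indeed, this holds for a polarization, and two adjoint involutions differ by an inner automorphism.

An \emph{Artin motive} is one that becomes a sum of unit motives over a finite extension of $k$. On its Betti realization, $G_k$ acts through a finite group, compatibly with the $\ell$-adic actions.

\section{The Witt class of an orthogonal Galois module}\label{sec:phi}

In this section and the next, $\ell$ is a prime with $\ell\equiv\pm3\pmod8$. Thus $1$ and $2$ represent the square classes of $\F_\ell^\times$. An \emph{orthogonal module} for a group is a finite-dimensional representation over $\F_\ell$ with an invariant non-degenerate symmetric form.

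Let $P$ be a finite $2$-group. A \emph{$P$-lattice} is a finite free $\Z[1/2]$-module with an action of $P$ and an invariant symmetric form that is unimodular and positive definite.

\begin{lemma}\label{lem:lift}
Every orthogonal $P$-module $V$ is isometric to $L/\ell L$ for some $P$-lattice $L$. The $P$-equivariant isometry class of $L\otimes\Q$ depends only on $V$.
\end{lemma}

\begin{proof}
\emph{Existence.} We use the description of the Sylow $2$-subgroups of $O(V)$; compare \cite{CF}. Let $B_j$ be the group of signed permutations of $j$ letters. We have $v_2(\ell^{2i}-1)=3+v_2(i)$. The formulas for the orders of the finite orthogonal groups give the following table, in which $a\in\{1,2\}$.
\[
\begin{array}{c|c|c}
V&v_2(|O(V)|)&\text{subgroup of odd index}\\ \hline
\qf a^{\perp(2r+1)}&3r+1+v_2(r!)&B_{2r+1}\\
\qf 1^{\perp 2r}&3r+v_2(r!)&B_{2r}\\
\qf 1^{\perp(2r-1)}\perp\qf2&3r-1+v_2((r-1)!)&B_{2r-1}\times B_1
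\end{array}
\]
Every form over $\F_\ell$ occurs in the table. By Sylow's theorem, $P$ acts by signed permutations on an orthogonal basis of vectors of square $1$ or $2$. The same matrices define $L$.

\emph{Uniqueness.} Let $(L,b)$ and $(L',b')$ be two lifts. They have the same character, namely the Brauer character of $V$. An equivariant isomorphism $g:L_\Q\to L'_\Q$ defines a self-adjoint unit $u\in\End_P(L_\Q)$ by $b'(gx,gy)=b(ux,y)$. Changing $g$ replaces $u$ by $v^*uv$. For any given odd prime $p$, we can choose $g$ to identify the localizations of $L$ and $L'$ at $p$, since $p\nmid|P|$. For $p=\ell$ we can choose it to lift an isometry of the reductions, and then $u\equiv1\pmod\ell$.

We treat each simple factor $M_r(D)$ of $\End_P(L_\Q)$ separately. Its centre $F$ is contained in $\Q(\mu_{2^\infty})$, so $F$ is unramified outside $2$ and has one prime above $2$. By Roquette's theorem \cite{Ro}, either $D=F$, or $F$ is totally real and $D=(-1,-1)_F$. By Morita equivalence, $b$ and $b'$ give two hermitian forms over $D$, of the same rank and with the same signatures. We use the classification of such forms over number fields \cite[Chapters 6 and 10]{Sc}.

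In the quaternionic case, rank and signatures are complete invariants.

Suppose $D=F$ is a CM field, with real subfield $F_0$. The remaining invariant is $\det u$ modulo norms from $F$. It is a local norm at the real places. It is also one at each odd place, where it has a unit representative. By reciprocity it is a local norm at the one dyadic place, and so it is a global norm.

Suppose finally that $D=F$ is totally real. The square class of $d=\det u$ is totally positive, has even valuation at all odd places, and is trivial at the places above $\ell$. The Galois closure of $F(\sqrt d)$ is therefore a totally real $2$-extension of $\Q$ unramified outside $2$. Its only possible quadratic subfield is $\Q(\sqrt2)$, so it is cyclic. As $\ell$ is inert in $\Q(\sqrt2)$, it is inert in this extension. Since $d$ is a square above $\ell$, it follows that $d$ is a square in $F$. By Lemma~\ref{lem:finite}, the two quadratic forms are now isometric at every odd place. They are isometric at the real places, so by reciprocity their Hasse invariants agree at the dyadic place too. The Hasse--Minkowski theorem completes the proof.
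\end{proof}

For a field $K$, let $R(K)$ be the Grothendieck group of finite-dimensional continuous representations of $G_K$ over $\F_\ell$. For such a representation $N$, let $\Hyp(N)=N\oplus N^\vee$ with the hyperbolic form. Let $RO(K)$ be the Grothendieck group of continuous orthogonal $G_K$-modules, modulo the relations
\[
[V]=[N^\perp/N]+[\Hyp(N)]
\]
for totally isotropic submodules $N\subset V$. Then $\Hyp$ induces a homomorphism $R(K)\to RO(K)$, with $\Hyp(x^\vee)=\Hyp(x)$.

For $a\in K^\times$, let $\varepsilon_a$ be the quadratic character of $K(\sqrt a)$, regarded as an orthogonal module with the form $\qf1$. We write $\qf2V$ for $V$ with its form multiplied by $2$.

\begin{lemma}\label{lem:hyp}
An element of $\Hyp(R(K))$ whose underlying class in $R(K)$ vanishes is zero.
\end{lemma}

\begin{proof}
The underlying class of $\Hyp(x)$ is $x+x^\vee$. Duality permutes the basis of $R(K)$ given by the simple modules. So $x+x^\vee=0$ implies $x=y-y^\vee$ for some $y$.
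\end{proof}

\begin{proposition}\label{prop:phi}
There are homomorphisms $\Phi:RO(K)\to W(K)$, compatible with extension of $K$, such that
\[
\Phi(\varepsilon_a\otimes V)=\qf a\Phi(V),\qquad \Phi(\qf2V)=\qf2\Phi(V),
\]
and such that $\Phi$ sends the permutation module of an \'etale algebra to its trace form.
\end{proposition}

\begin{proof}
Suppose first that $G_K$ acts on $V$ through a $2$-group $P$. Take a lift $L$ as in Lemma~\ref{lem:lift}, and let $\Phi_0(V)$ be the Witt class of the twisted form $(L\otimes\bar K)^{G_K}$. By the uniqueness in that lemma, $\Phi_0$ is well defined, additive and compatible with field extensions, and it has the three stated properties. It respects the relations of $RO(K)$ because $\F_\ell[P]$ is semisimple.

In general, let $E/K$ be the extension of odd degree corresponding to a Sylow $2$-subgroup of the image of $G_K$. Choose $\theta:E\to K$ with $\theta_*\qf1=\qf1$, and put $\Phi(V)=\theta_*\Phi_0(V_E)$. If $K'/K$ is any extension over which the action factors through a $2$-group, then base change and the projection formula give
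\[
\Phi(V)_{K'}=(\theta\otimes K')_*\bigl(\Phi_0(V_{K'})_{E\otimes K'}\bigr)=\Phi_0(V_{K'}).
\]
By Springer's theorem this property characterizes $\Phi(V)$. All the assertions can now be checked after an extension of odd degree, where they hold for $\Phi_0$.
\end{proof}

Put $\lambda=\Phi\circ\Hyp:R(K)\to W(K)$. An unramified module over $\kappa((u))$ comes from $\kappa$. Hence $\Phi$ sends unramified orthogonal modules to unramified classes, and $\lambda$ does the same for modules with unipotent inertia action.

\section{Comparison with de Rham cohomology}\label{sec:comparison}

In this section $H^j(X)$ means $H^j(X_{\bar k},\F_\ell)$, and we write
\[
[X]=\sum_j(-1)^j[H^j(X)]\in R(k).
\]
For $X$ smooth and projective of dimension $n=2m$, give $H^n(X)(m)$ the cup product form multiplied by $(-1)^m$, and put
\begin{equation}\label{eq:h}
h(X)=[H^n(X)(m)]+\sum_{j<n}(-1)^j\Hyp\bigl(H^j(X)(m)\bigr)\in RO(k).
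\end{equation}
By Poincar\'e duality, the underlying class of $h(X)$ is $[X](m)$.

Let $f=x_1/x_0:X\to\P^1$ be a Lefschetz fibration, with $X$ of any dimension $n\ge1$. Put $F=f^{-1}(\infty)$ and $X^\circ=X\setminus F$. Over $k(s)$ we have the smooth double cover
\[
X_s:\quad y^2=x_0(sx_0-x_1)
\]
of $X$, branched along the fibres over $s$ and $\infty$. A superscript $-$ denotes the part of cohomology on which the covering involution acts by $-1$. This gives $[X_s]^-\in R(k(s))$ and, for $n$ even, a class $h(X_s)^-\in RO(k(s))$ defined as in \eqref{eq:h}.

\begin{lemma}\label{lem:local}
1. The cohomology of $X_s$ is unramified at the closed points of $\A^1$ that are not critical values. If $n$ is odd, inertia acts unipotently at the critical values.\\
2. Let $n=2m$, let $c$ be a critical point, and put $u=s-f(c)$. Over $k(c)((u))$, the class
\[
\Phi(h(X_s)^-)-\qf{2(-1)^m\Delta_cu}
\]
is unramified.\\
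3. Over $k((1/s))$ we have
\[
[X_s]^-=\varepsilon_s\otimes\bigl([X]-[F]-[F](-1)\bigr),
\]
and, if $n=2m$,
\[
h(X_s)^-=\varepsilon_s\otimes\bigl(\qf2h(X)-\Hyp([F](m))\bigr).
\]
\end{lemma}

\begin{proof}
The family is smooth over $\A^1$ except for one ordinary double point over each critical value. So (1) follows from smooth proper base change and the Picard--Lefschetz formula \cite[XV]{SGA7}.

For (2), the family is \'etale locally $y^2+Q(x)=u$, where $Q$ is a quadratic form in $n$ variables of determinant $\Delta_c$ modulo squares. The vanishing cycle $\delta\in H^n(X_s)(m)$ has self-intersection $2(-1)^m$, and the reflection $y\mapsto-y$ sends it to $-\delta$. The Galois group acts on $\pm\delta$ as it does on the two rulings of the quadric $y^2+Q(x)=uz^2$ \cite[XII, XV]{SGA7}. This action is given by the signed discriminant $(-1)^m\Delta_cu$. With our sign convention, the line spanned by $\delta$ is thus the orthogonal module $\qf2\varepsilon_{(-1)^m\Delta_cu}$. Inertia acts trivially on $\delta^\perp$ and in the other degrees. This proves (2).

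For (3), put $t=1/s$. The cover $X_s$ is the quadratic twist by $s$ of the generic fibre $C_\eta$ of
\[
C:\quad y^2=x_0(x_0-tx_1)
\]
over $k[[t]]$. Hence $H^*(X_s)^-=\varepsilon_s\otimes H^*(C_\eta)^-$, compatibly with the pairings. The special fibre $C_0$ consists of two copies of $X$ glued along $F$, so $H^*(C_0)^-=H^*_c(X^\circ)$. Away from $F\subset C_0$ the family is smooth. Near $F$ it is smooth over the family of curves
\[
(x_0-t/2-y)(x_0-t/2+y)=t^2/4.
\]
The only sheaf of vanishing cycles is therefore $\F_\ell(-1)$ on $F$, in degree one. The involution exchanges the two branches and acts on this sheaf by $-1$. This gives the first formula.

Now let $n=2m$. Let $B$ be the image of the specialization map
\[
H^n_c(X^\circ\amalg X^\circ)\to H^n(C_\eta).
\]
This map is Galois equivariant and preserves the pairings. We claim that $B^\perp\subset B$, which can be checked over $\C$. A nearby fibre is the union of two copies of $X^\circ(\C)$ and a separating hypersurface $F(\C)\times S^1$. The space $B$ is the kernel of restriction to this hypersurface, and $B^\perp$ is the image of its Gysin map. The composite of these two maps is zero, since the normal bundle is trivial. This proves the claim.

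Taking anti-invariant parts, we see that $H^n(C_\eta)^-(m)$ is congruent modulo hyperbolic classes to $\qf2V$, where $V$ is the quotient of $H^n_c(X^\circ)(m)$ by the radical of its pairing. The normal bundle of $F$ in $X$ is also trivial, so the same argument shows that $H^n(X)(m)$ is congruent to $V$. The two sides of the second formula therefore differ by a hyperbolic class. Their underlying classes agree by the first formula, since the dual of $[F](m)$ is $[F](m-1)$. Now apply Lemma~\ref{lem:hyp}.
\end{proof}

\begin{lemma}\label{lem:odd}
If $X$ is smooth and projective of odd dimension, then $\lambda(x\otimes[X])=0$ for all $x\in R(k)$.
\end{lemma}

\begin{proof}
Suppose that $X$ has a Lefschetz fibration. By Lemma~\ref{lem:local}(1), the class $\lambda(x\otimes[X_s]^-)$ is unramified on $\A^1$, so it comes from $W(k)$. By Lemma~\ref{lem:local}(3), its image in $W(k((1/s)))$ lies in $\qf sW(k)$. Hence
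\begin{equation}\label{eq:odd}
\lambda\bigl(x\otimes([X]-[F]-[F](-1))\bigr)=0.
\end{equation}
Take $X=\P^1$ and $f(z)=z+z^{-1}$, so that $[F]=2$. We obtain $\lambda(x+x(-1))=0$ for every $x$. Using this in \eqref{eq:odd} proves the lemma for every $X$ with a Lefschetz fibration. For general $X$, the blow-up along the axis $Z$ of a pencil has class $[X]+[Z](-1)$, and we conclude by induction on the dimension.
\end{proof}

\begin{proposition}\label{prop:comparison}
If $X$ is smooth and projective of dimension $2m$, then
\[
\Phi(h(X))=(-1)^mq(X).
\]
\end{proposition}

\begin{proof}
For $m=0$ this is part of Proposition~\ref{prop:phi}. For a blow-up along a smooth $Z$ of codimension two, we have $h(\tilde X)=h(X)+h(Z)$: the minus sign in the pairing on the exceptional summand is absorbed by the change from $(-1)^m$ to $(-1)^{m-1}$. By \eqref{eq:blowup} and induction, we may therefore assume that $X$ has a Lefschetz fibration. Consider
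\[
w=\Phi(h(X_s)^-)-\sum_c\Tr_{k(c)(s)/k(s)}\qf{2(-1)^m\Delta_c(s-f(c))}.
\]
The geometric critical values are distinct. So in the completion at $f(c)$, the sum equals $\qf{2(-1)^m\Delta_c(s-f(c))}$ plus an unramified class, and at the other closed points of $\A^1$ it is unramified. By Lemma~\ref{lem:local}(1) and (2), $w$ comes from $W(k)$.

In $k(c)((1/s))$, the element $(s-f(c))/s$ is a square. Lemma~\ref{lem:local}(3), Lemma~\ref{lem:odd} for $F$, and \eqref{eq:RH} now give
\[
w=\qf{2s}\bigl(\Phi(h(X))-(-1)^mq(X)\bigr)\quad\text{in }W(k((1/s))).
\]
Since $W(k)\cap\qf sW(k)=0$, the expression in parentheses vanishes.
\end{proof}

\section{The choice of the prime}\label{sec:prime}

Let $T\subset\bar\Q_2$ be the maximal tamely ramified extension of $\Q_2$. Every finite extension of $T$ has degree a power of $2$.

\begin{definition}\label{def:exceptional}
A number field $F$ is \emph{admissible} if, for each embedding $\tau:F\to\bar\Q_2$, the compositum $T\tau(F)$ is either $T$ or a cyclic extension of $T$ containing $\sqrt{2w}$ for some unit $w$ of $T$.

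A simple motive $N$ of weight zero is \emph{exceptional} if it is not an Artin motive and the centre of $\End(N)$ is totally real and not admissible.
\end{definition}

Fields that are at most tamely ramified at $2$ are admissible. So are the real number fields contained in $\Q(\mu_{2^\infty})$, since these are cyclic and, apart from $\Q$, contain $\sqrt2$.

\begin{lemma}\label{lem:prime}
Let $F_1,\dots,F_r$ be admissible number fields, and let $d_i\in F_i$ be a unit at all primes above $2$. There are infinitely many primes $\ell\equiv\pm3\pmod 8$ such that, for every $i$, $d_i$ is a non-zero square modulo every prime of $F_i$ above $\ell$.
\end{lemma}

\begin{proof}
The value group of $T$ is $\Z_{(2)}$, with $v(2)=1$. So $2$ is not the product of a unit and a square in $T$. By Kummer theory there is a $\sigma\in\Gal(\bar\Q_2/T)$ with
\[
\sigma\sqrt2=-\sqrt2,\qquad \sigma\sqrt w=\sqrt w\quad\text{for all units }w\text{ of }T.
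\]
Let $E\subset\bar\Q_2$ be a finite Galois extension of $\Q$ containing $\sqrt2$, all the fields $\tau(F_i)$ and all the $\sqrt{\tau(d_i)}$. By Chebotarev's theorem, infinitely many primes $\ell$ have $\sigma|_E$ as a Frobenius element. They satisfy $\ell\equiv\pm3\pmod8$. We discard the finitely many at which some $d_i$ is not a unit.

The primes of $F_i$ above $\ell$ correspond to the orbits of $\sigma$ on the embeddings $\tau$. Let $e$ be the length of the orbit of $\tau$, and put $z=\sqrt{\tau(d_i)}$. Then $d_i$ is a square at the corresponding prime if and only if $\sigma^ez=z$.

Since $\sigma$ moves every $\sqrt{2w}$, admissibility shows that $\sigma$ generates $\Gal(T\tau(F_i)/T)$. This group thus has order $e$. The product $y=\prod_{j=0}^{e-1}\sigma^jz$ is a square root of the norm of $\tau(d_i)$ to $T$, and this norm is a unit. Hence $\sigma^ez/z=\sigma y/y=1$.
\end{proof}

From here on $k\subset\C$, and $H^j(X)$ denotes the motive. Its \emph{lattice} is the integral Betti cohomology modulo torsion.

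\begin{proposition}\label{prop:criterion}
Let $X,X'$ be smooth and projective of dimension $n=2m$ over $k$, with $H^j(X)\cong H^j(X')$ for all $j$. Put $M=H^n(X)(m)$ and $M'=H^n(X')(m)$, with lattices $\Lambda$ and $\Lambda'$. Suppose that some isomorphism of motives $g:M\to M'$ carries $\Lambda\otimes\Z_{(2)}$ onto $\Lambda'\otimes\Z_{(2)}$.\\
1. We have $2\chi(X)=2\chi(X')$.\\
2. Suppose that, for every exceptional $N$, the $N$-isotypic parts of $M$ and $M'$ are isomorphic as motives with pairing. Then $\chi(X)=\chi(X')$.
\end{proposition}

\begin{proof}
The ranks agree, so it suffices to compare the Witt classes. We begin with (2).

Let $b,b'$ be the Poincar\'e pairings, and define $u\in\End(M)$ by
\[
b'(gx,gy)=b(ux,y).
\]
Both lattices are unimodular, so $u$ is an automorphism of $\Lambda\otimes\Z_{(2)}$. In particular, $u$ and $u^{-1}$ are integral over $\Z_{(2)}$.

Write $M=M_0\perp M_1$, where $M_0$ is the largest Artin submotive. Let $P$ be a Sylow $2$-subgroup of the image of $G_k$ acting on $M_{0,B}$, and let $k'/k$ be the corresponding extension of odd degree. The semisimple algebra
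\[
A=\End_P(M_{0,B})\times\End(M_1)
\]
contains $u$ and is stable under the adjoint involution of $b$. It commutes with $G_{k'}$ on every $\ell$-adic realization.

Let $A_1,\dots,A_r$ be the simple factors of $A$ on which the involution is of orthogonal type. Their centres $F_i$ are totally real. Let $d_i\in F_i$ be the reduced norm of the component of $u$ in $A_i$. By integrality, $d_i$ is a unit at every prime above $2$. There are three cases.
\begin{itemize}
\item If $A_i$ is a factor of $\End_P(M_{0,B})$, then $F_i$ is a real subfield of $\Q(\mu_{2^\infty})$, so it is admissible.
\item If $A_i$ belongs to a non-exceptional simple factor of $M_1$, then $F_i$ is admissible by definition.
\item If $A_i$ belongs to an exceptional factor, then by hypothesis the component of $u$ has the form $v^*v$. So $d_i$ is a square in $F_i$.
\end{itemize}
By Lemma~\ref{lem:prime}, there are arbitrarily large primes $\ell\equiv\pm3\pmod8$ such that every $d_i$ is a square at every prime above $\ell$.

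Let $\mathfrak A=A\cap\End(\Lambda)$, an order stable under the involution. For $\ell$ sufficiently large, the following hold.
\begin{itemize}
\item The integral cohomology of $X$ and $X'$ has no $\ell$-torsion.
\item The map $g$, and fixed isomorphisms $H^j(X)\cong H^j(X')$ for $j<n$, identify the lattices at $\ell$.
\item The algebra $\mathfrak A/\ell$ is semisimple. Its simple factors of orthogonal type are the reductions of the $A_i$ at the primes above $\ell$.
\end{itemize}
Lemma~\ref{lem:finite} gives $u=v^*v$ in $\mathfrak A/\ell$. Then $gv^{-1}:\Lambda/\ell\to\Lambda'/\ell$ is a $G_{k'}$-equivariant isometry. In degrees $j<n$, the Galois modules modulo $\ell$ are isomorphic. Hence $h(X)=h(X')$ in $RO(k')$. Proposition~\ref{prop:comparison} gives $q(X)=q(X')$ in $W(k')$, and Springer's theorem gives the equality in $W(k)$.

For (1), run the same argument for $X\amalg X$ and $X'\amalg X'$, with the isomorphism $g\oplus g$. All the reduced norms of $u\oplus u$ are squares. So every sufficiently large $\ell\equiv\pm3\pmod8$ will do, and no condition on exceptional factors is needed.
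\end{proof}

\section{$K$-equivalent varieties}\label{sec:K}

\begin{lemma}\label{lem:lattices}
Let $X,X'$ be $K$-equivalent smooth projective varieties over $k\subset\C$. For each $j$ there is an isomorphism of motives $H^j(X)\cong H^j(X')$ that identifies the lattices tensored with $\Z_{(2)}$.
\end{lemma}

\begin{proof}
Fix $j\ge0$. Consider pairs $(M,L)$, where $M$ is a motive of weight $j$ and $L\subset M_B\otimes\Q_2$ is a $\Z_2$-lattice. A morphism of pairs is an element of $\Hom(M,M')\otimes\Q_2$ that maps $L$ into $L'$. Let $\mathcal C_j$ be the idempotent completion of this additive category. Its endomorphism rings are finite $\Z_2$-algebras, so the Krull--Schmidt theorem holds in it. Two objects with the same class in the split Grothendieck group $K_0(\mathcal C_j)$ are therefore isomorphic.

By Bittner's theorem \cite{Bi}, $K_0(\mathrm{Var}_k)$ is generated by smooth projective varieties subject to the blow-up relations. The blow-up and projective bundle formulas hold integrally and are given by morphisms of motives. Writing $\L=[\A^1]$, we thus have a homomorphism
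\[
\mu_j:K_0(\mathrm{Var}_k)[\L^{-1}]\to K_0(\mathcal C_j),\qquad [V]\L^{-i}\mapsto[H^{j+2i}(V)(i)]
\]
for $V$ smooth and projective, where the right side carries its $2$-adic lattice. The class of any variety $V$ is a combination of smooth projective varieties of dimension at most $\dim V$. So $\mu_j$ kills $[V]\L^{-i}$ whenever $\dim V<i$.

By Kontsevich's change of variables formula \cite{DL}, $X$ and $X'$ have the same class in the completion of $K_0(\mathrm{Var}_k)[\L^{-1}]$ for the filtration by dimension. In particular, their difference is a combination of classes $[V]\L^{-i}$ with $\dim V<i$. Hence $H^j(X)$ and $H^j(X')$ are isomorphic in $\mathcal C_j$. The isomorphisms form a non-empty open subset of $\Hom(H^j(X),H^j(X'))\otimes\Q_2$, and such a subset contains a rational element.
\end{proof}

Let $X,X'$ be as in the lemma, of dimension $n$. Let $U\subset X$ be the largest open subset on which the given birational map is an open immersion, and put $Z=X\setminus U$. The morphisms $\pi$ and $\pi'$ have the same exceptional divisors, so $Z$ has codimension at least two.

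For $n=2m$, let $S\subset H^n(X)(m)$ be the kernel of restriction to $U$. It is the image of the Gysin maps from resolutions of the components of $Z$ \cite[8.2.8]{De}, so it is a submotive.

\begin{theorem}\label{thm:main}
Let $X,X'$ be $K$-equivalent smooth projective varieties of dimension $n$ over a field $k\subset\C$.\\
1. We have $2\chi(X)=2\chi(X')$ in $\GW(k)$.\\
2. If $n$ is odd, or if $n$ is even and $S$ has no exceptional simple factor, then
\[
\chi(X)=\chi(X')\quad\text{in }\GW(k).
\]
In the latter case, the cup product forms on $H^n_{dR}(X/k)$ and $H^n_{dR}(X'/k)$ are isometric.
\end{theorem}

\begin{proof}
The Betti numbers agree by Lemma~\ref{lem:lattices}. This settles the case of odd $n$. By Witt cancellation, it also shows that the last assertion follows from the equality of Euler characteristics.

Let $n=2m$. By Lemma~\ref{lem:lattices}, Proposition~\ref{prop:criterion} applies, and (1) follows. For (2), we must show that the isotypic parts $M_N\subset M$ and $M'_N\subset M'$ are isometric for each exceptional $N$.

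Choose a common resolution $Y$ that is an isomorphism over $U$, and call its projections $\pi,\pi'$ again. The motive $N$ is self-dual and does not occur in $S$, so $M_N\subset S^\perp$. By Poincar\'e duality, the Betti realization of $S^\perp$ is the image of $H^n_c(U)(m)$. The map from this group to $H^n(Y)(m)$ factors through both $\pi^*$ and $\pi'^*$. Hence
\[
\pi^*M_N\subset\pi'^*M'.
\]
Both pull-backs are isometric embeddings of motives. So $\pi'_*\pi^*$ restricts to an isometric embedding $M_N\to M'_N$. It is an isomorphism because $M\cong M'$.
\end{proof}

\section{Examples and limits of the method}\label{sec:examples}

\begin{corollary}
Let $X,X'$ be $K$-equivalent smooth projective varieties of dimension $n$ over any field $k$ of characteristic zero. Then $2\chi(X)=2\chi(X')$. If $n\le5$, or more generally if $n$ is odd or $\dim Z\le n/2$, then $\chi(X)=\chi(X')$.
\end{corollary}

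\begin{proof}
The varieties and the $K$-equivalence descend to a finitely generated subfield, which embeds in $\C$. Since $\chi$ commutes with field extensions, we may assume $k\subset\C$. If $n$ is even and $\dim Z\le n/2$, then $S$ is spanned by the classes of the geometric components of $Z$ of dimension $n/2$. It is then an Artin motive and has no exceptional factor. For $n\le4$ we have $\dim Z\le n-2\le n/2$.
\end{proof}

\begin{ex}
Let $d>1$ be squarefree. The field $\Q(\sqrt d)$ is admissible if $d\equiv1\pmod4$ or if $d$ is even. So, in any dimension, Theorem~\ref{thm:main}(2) applies if the centre of the endomorphism algebra of each non-Artin simple factor of $S$ is $\Q$, a CM field, or $\Q(\sqrt d)$ with $d\not\equiv3\pmod4$. No condition is imposed on the rest of the cohomology.
\end{ex}

\begin{ex}\label{ex:klein}
The hypothesis on lattices in Proposition~\ref{prop:criterion}(2) cannot be dropped. Let $k=\Q(a,b)$ with $a,b$ algebraically independent, and let $X,X'$ be the spectra of
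\[
k(\sqrt a,\sqrt b)\times k\times k\qquad\text{and}\qquad k(\sqrt a)\times k(\sqrt b)\times k(\sqrt{ab}).
\]
The two permutation representations are isomorphic over $\Q$, so the motives are isomorphic. Computing the trace forms and using $\qf{2,2}=\qf{1,1}$, we find
\[
\chi(X)-\chi(X')=(\qf1-\qf2)\qf{1,a,b,ab}.
\]
Taking residues at $a=0$ and $b=0$ gives $\qf1-\qf2\ne0$ in $W(\Q)$. The difference is thus non-zero, although its rank, signatures, discriminant and Clifford invariant are all trivial.
\end{ex}

\begin{remark}\label{rem:limit}
Lemma~\ref{lem:prime} fails without admissibility, even for totally positive global units. Take
\[
d_1=8+3\sqrt7=\tfrac12(3+\sqrt7)^2,\qquad d_2=15+4\sqrt{14}=\tfrac12(4+\sqrt{14})^2.
\]
A prime $\ell\equiv\pm3\pmod8$ splits in exactly one of $\Q(\sqrt7)$ and $\Q(\sqrt{14})$. In that field, the corresponding $d_i$ is a non-square at both primes above $\ell$. Removing the hypothesis in Theorem~\ref{thm:main}(2) therefore needs an argument beyond the choice of $\ell$. We know of no $K$-equivalence for which \eqref{eq:problem} fails.
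\end{remark}

\end{document}
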